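# The Minimax Volume of Distribution Free Prediction Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prediction region can have guaranteed coverage for every distribution, but it cannot also have nearly minimal volume for every distribution. We determine the classes of sets with which it can compete, and at what price. For every class, the minimax excess volume is governed by a one-sided empirical process of a sample drawn from the volume measure itself. The complexity of the class under the data distribution plays no role. Our bounds match up to constants when the comparison is with the best set in hindsight, and up to a factor $\log^3 n$ when it is with the best set for the population. They are attained by a new conformal method that mixes the data with synthetic points. The method also adapts over countably many classes and extends to prediction with covariates. For convex sets in dimension $d\ge4$, the minimax rate over all distributions is exactly $n^{-2/(d+1)}$.

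## 1. Introduction

### 1.1 Prediction regions and minimum volume sets

Let $Y_1,\dots,Y_{n+1}$ be independent draws from an unknown distribution $P$ on a space $\mathcal Y$, and fix $0<\alpha<1$. A prediction region is a set $\hat C$, computed from the first $n$ draws, for which
$$\mathbb P(Y_{n+1}\in\hat C)\ge1-\alpha. \tag{1.1}$$
We want $\hat C$ to be small. Volume is measured by a known probability measure $\mu$, such as normalized Lebesgue measure on a bounded subset of $\mathbb R^d$.

Lei, Robins and Wasserman (2011) constructed a region that satisfies (1.1) for every $P$, and that is nearly minimal when $P$ has a smooth density with a regular contour. Their coverage guarantee is free of assumptions, but their size guarantee is not. Some restriction is unavoidable, since no region is nearly minimal among all sets for all $P$ (Gao et al., 2025).

To keep $P$ arbitrary, one can restrict the competitors to a class $\mathcal C$ of sets. This is known to work for Vapnik–Chervonenkis (VC) classes. Many natural classes, such as convex sets and sets with smooth boundaries, are not of that kind. We ask exactly which classes are admissible, and how much volume must be paid for each.

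### 1.2 Validity and efficiency

#### 1.2.1 Validity

A region is *valid* if (1.1) holds for every $P$. Regions may be randomized and need not belong to $\mathcal C$. The *inclusion function* of a region is
$$\hat f(y)=\mathbb P(y\in\hat C\mid Y_1,\dots,Y_n).$$
We write $P(f)=\int f\,dP$, so $\mu(\hat f)$ is the expected volume given the data.

#### 1.2.2 Efficiency

The class $\mathcal C$ contains $\emptyset$ and $\mathcal Y$. For measurability we take it to be countable. In the examples we tacitly use a countable class that approximates the stated sets from outside.

A *mixture* $g$ is a finite convex combination of indicators of sets in $\mathcal C$. The benchmark is
$$V(P)=\inf\{\mu(g):\ g\text{ a mixture},\ P(g)\ge1-\alpha\}.$$
This is at most the volume of any set in $\mathcal C$ with probability at least $1-\alpha$. With $P_n$ the empirical distribution, define
$$R_n=\inf_{\hat C}\ \sup_P\,\{\mathbb E\mu(\hat C)-V(P)\},\qquad 
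R_n^*=\inf_{\hat C}\ \sup_{Y_1,\dots,Y_n}\{\mu(\hat f)-V(P_n)\},$$
where both infima are over valid regions. The first is the minimax excess volume. The second compares a region, on every data set, with the best mixture chosen in hindsight.

### 1.3 This paper

Let $\mu_n$ be the empirical distribution of $n$ independent draws from $\mu$, and put
$$\Delta_n=\mathbb E\sup_{C\in\mathcal C}\{\mu_n(C)-\mu(C)\}.$$
There is no absolute value here, and $P$ does not appear. By Jensen's inequality, $\Delta_n$ is nonincreasing and $n\Delta_n$ is nondecreasing. Throughout,
$$a=\min(\alpha,1-\alpha),\qquad N=n+1,\qquad h=\lceil N/2\rceil,\qquad m=\lfloor\alpha h/2\rfloor .$$
We assume $\alpha n\ge4$, so that $\alpha n/8\le m\le\alpha n$.

**Theorem 1.** *There is $c_\alpha>0$, depending only on $\alpha$, such that for every space $(\mathcal Y,\mu)$ and every class $\mathcal C$,*
$$a\Delta_n\le R_n^*\le2\Delta_m+\frac4{\sqrt{\alpha n}},$$
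$$\frac{c_\alpha\Delta_n}{\log^3(en)}-\frac1{\sqrt n}\le R_n\le2\Delta_m+\frac5{\sqrt{\alpha n}}.$$
*If $\mathcal C$ contains a set with volume in $[1/4,3/4]$, then, with constants depending only on $\alpha$,*
$$R_n^*\asymp\Delta_n\qquad\text{and}\qquad\Delta_n/\log^3n\lesssim R_n\lesssim\Delta_n .$$

The lower bounds hold for each class separately. Thus a valid region can compete with $\mathcal C$ on all distributions, singular ones included, precisely to the extent that $\mathcal C$ cannot overfit pure noise. The resulting dichotomy does not depend on our choice of benchmark.

**Corollary 2.** *The following are equivalent.*

1. *$\Delta_n\to0$.*
2. *$R_n\to0$ for some $\alpha\in(0,1)$.*
3. *$R_n\to0$ for every $\alpha\in(0,1)$.*
4. *For all $\alpha,\epsilon\in(0,1)$ there are $n$ and a valid region such that $\mathbb E\mu(\hat C)\le\mu(C)+\epsilon$ whenever $C\in\mathcal C$ and $P(C)=1$.*

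### 1.4 Related work

The classical approach minimizes volume over $\mathcal C$ subject to empirical coverage (Einmahl and Mason, 1992; Polonik, 1997; Di Bucchianico, Einmahl and Mushkudiani, 2001; Scott and Nowak, 2006). It needs a uniform law of large numbers under $P$, and can fail completely without one. If $P$ is uniform on a sphere, the smallest convex set containing a given fraction of the sample has probability zero.

The closest work is Gao et al. (2025). For classes of finite VC dimension, and especially unions of intervals, they give valid regions no larger than the best set of coverage $1-\alpha+\epsilon$. Srinivas (2025) studies intervals for exchangeable and adversarial sequences. These authors output sets in the class, and the bound of Gao et al. allows infinite $\mu$. We need finite $\mu$ and output more general sets. In return we need no slack in coverage, we treat every class, and we obtain a converse for every class.

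Among recent optimality results for conformal prediction (Vovk, Gammerman and Shafer, 2005), Tibshirani, Barber and Ramdas (2026) identify the best region for a known distribution. Ohn (2026) derives minimax rates for smooth conditional densities.

We borrow several ideas. Predicting with the increments of a potential, evaluated by random playout, goes back to Cover (1965) and Rakhlin, Shamir and Sridharan (2012). Synthetic points from a base measure appear in anomaly detection (Steinwart, Hush and Scovel, 2005) and in smoothed online learning (Block et al., 2022; Haghtalab et al., 2022). Our validity argument uses the telescoping identity behind the value of Shapley (1953). The lower bound combines the idea of boosting (Freund, 1995) with information bounds on selection bias (Russo and Zou, 2016), their chained form (Asadi, Abbe and Verdú, 2018), and sample compression (Littlestone and Warmuth, 1986).

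Section 2 constructs the region and Section 3 gives the lower bounds. Section 4 treats the choice of class, Section 5 gives examples, and Section 6 concludes. The longer proofs are in Section 7.

## 2. Conformal prediction with synthetic points

We allow a penalty $\mathrm{pen}:\mathcal C\to[0,\infty)$ that vanishes at $\emptyset$ and $\mathcal Y$. It is zero except in Section 4. A mixture is identified with its weights, and the penalty is extended linearly. Put
$$\Delta=\mathbb E\sup_{C\in\mathcal C}\{\mu_m(C)-\mu(C)-\mathrm{pen}(C)\}\in[0,1].$$
This number is known, because it depends only on $\mu$, the class and the penalty.

The *cost* of a mixture is $\mu(g)+\mathrm{pen}(g)$. For $v\in[0,1]$, let $\mathcal G_v$ be the set of mixtures of cost exactly $v$. For a finite multiset $D$ of points, define
$$F_v(D)=\sup_{g\in\mathcal G_v}\Big\{\sum_{y\in D}g(y)-m\,\mathrm{pen}(g)\Big\}.$$
Without a penalty, this is the largest number of points of $D$ that can be captured with volume $v$. We write $+$ for union of multisets. Adding one point raises $F_v$ by an amount in $[0,1]$.

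Call $g$ *feasible* for a distribution $Q$ if
$$Q(g)\ge1-\alpha+\alpha\{\mathrm{pen}(g)+\Delta/2\},$$
and let $b(Q)$ be the infimum of the costs of feasible mixtures. Mixtures of two sets suffice in both optimizations, so $F_v$ and $b$ are measurable. Finally, let $\delta=2/\sqrt{\alpha N}<1$.

> **Algorithm 1: Conformal Prediction with Synthetic Points**
>
> Input: sample $(Y_1,\dots,Y_n)$, class $\mathcal C$, penalty, and level $\alpha$.
>
> 1. With probability $\delta$, return $\mathcal Y$. Otherwise draw $v$ uniformly from $[\,b(P_n)+\delta^2/2,\ b(P_n)+\delta-\delta^2/2\,]$, and return $\mathcal Y$ if $v\ge1$.
> 2. Draw $T$ uniformly from $\{0,\dots,h-1\}$, and a subsample $S$ of $T$ observations without replacement.
> 3. Draw $G$ uniformly from $\{0,\dots,m-1\}$, and independent points $U_1,\dots,U_G$ from $\mu$. Let $D=S+U_{1:G}$.
> 4. Draw $\xi$ uniformly from $[0,1]$.
>
> Output: $\hat C=\{y:\ F_v(D+y)-F_v(D)>\xi\}$.

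A point is thus accepted according to how much it would raise the best achievable count. Given $v$ and $S$, its acceptance probability is
$$f_v(y\mid S)=\mathbb E\{F_v(S+U_{1:G}+y)-F_v(S+U_{1:G})\}.$$
The volume of this function is the expected gain from one more synthetic point, and these gains telescope. The gains from the real points telescope too. This gives the two inequalities on which the method rests.

**Lemma 3.** *Let $v\in[0,1]$.*

*(a) For every $S$, $\ \mu(f_v(\cdot\mid S))\le v+\Delta$.*

*(b) For every sequence $y_1,\dots,y_h$ and every $g\in\mathcal G_v$,*
$$\sum_{t=1}^hf_v(y_t\mid y_{1:t-1})\ge\sum_{t=1}^hg(y_t)-m\{2\,\mathrm{pen}(g)+\Delta\}.$$

**Theorem 4.** *The output of Algorithm 1 satisfies (1.1) for every exchangeable sequence. For every data set and every mixture $g$,*
$$\mu(\hat f)\le\mu(g)+3\,\mathrm{pen}(g)+2\Delta+\frac4{\sqrt{\alpha n}}+\frac2\alpha\{1-\alpha-P_n(g)\}_+. \tag{2.1}$$
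*If the data are independent draws from $P$ and $P(g)\ge1-\alpha$, then*
$$\mathbb E\mu(\hat C)\le\mu(g)+3\,\mathrm{pen}(g)+2\Delta+\frac5{\sqrt{\alpha n}}. \tag{2.2}$$

The proofs are in Sections 7.1 and 7.2. Note that the mixture in (2.1) may be chosen after seeing the data, even if it overfits badly.

## 3. Lower bounds

We first show that an efficient region must detect departures of $P$ from $\mu$.

**Lemma 5.** *For every $P$ and every $C\in\mathcal C$,*
$$V(P)\le1-\alpha-a\,(P-\mu)(C).$$
*Hence, if a valid region satisfies $\mathbb E\mu(\hat C)-V(P)\le r$ for all $P$, then for all $P$ and $C\in\mathcal C$,*
$$\mathbb E\,(P-\mu)(\hat f)\ge a\,(P-\mu)(C)-r. \tag{3.1}$$

*Proof.* If $(P-\mu)(C)\le0$, use the constant mixture $1-\alpha$. Otherwise mix $C$ with $\emptyset$ or with $\mathcal Y$ to obtain $g$ with $P(g)=1-\alpha$. The weight $\theta$ on $C$ is $(1-\alpha)/P(C)$ or $\alpha/\{1-P(C)\}$, so $\theta\ge a$. Then $\mu(g)=1-\alpha-\theta(P-\mu)(C)$. For (3.1), subtract $\mathbb E\mu(\hat f)\le V(P)+r$ from $\mathbb EP(\hat f)\ge1-\alpha$. ∎

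Now let the data come from $\mu$. Every valid region has $\mathbb E\mu(\hat f)\ge1-\alpha$, whereas Lemma 5 gives $\mathbb EV(P_n)\le1-\alpha-a\Delta_n$. Therefore
$$R_n^*\ge a\Delta_n. \tag{3.2}$$
The same distribution shows that $R_n\ge0$.

The bound for $R_n$ is harder, because the distribution must be fixed before the sample is drawn.

**Theorem 6.** *If a valid region satisfies $\mathbb E\mu(\hat C)-V(P)\le r$ for all $P$, then*
$$\Delta_n\le C_\alpha\log^3(en)\max(r,n^{-1/2}),$$
*where $C_\alpha$ depends only on $\alpha$.*

The proof, in Section 7.3, uses the region as a subroutine. We take the set that best overfits a sample from $\mu$, and locate it by running the region on a sequence of artificial distributions. Each run makes progress by (3.1), yet reveals little about the sample. A set that can be located with little information cannot overfit by much.

For structured classes, an Assouad-type argument avoids the logarithms.

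**Lemma 7.** *Let $B_1,\dots,B_k$ be disjoint sets of volume $w\ge1/n$, and let $A_j\subset B_j$ have volume in $[w/4,3w/4]$. Suppose that for each $\tau\in\{-1,1\}^k$ there is $C_\tau\in\mathcal C$ such that $C_\tau\cap B_j$ equals $A_j$ when $\tau_j=1$ and is empty otherwise. Then $R_n\ge a^2k\sqrt{w/n}/100$.*

*Proof of Theorem 1.* The upper bounds are Theorem 4 with zero penalty. The lower bounds are (3.2) and Theorem 6.

Suppose that some $C\in\mathcal C$ has volume in $[1/4,3/4]$. Then $\Delta_n\ge\mathbb E\{\mu_n(C)-\mu(C)\}_+\gtrsim n^{-1/2}$. Lemma 7 with $k=1$, $B_1=\mathcal Y$ and $A_1=C$ gives $R_n\gtrsim n^{-1/2}$. Together with $\Delta_m\le8\Delta_n/\alpha$, these prove the last assertion. ∎

## 4. Choosing the class

The class plays the role that the bandwidth plays for kernel regions, and we would like the data to select it. The penalty achieves this without a Bonferroni correction of the level.

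Let $\mathcal C_1,\mathcal C_2,\dots$ be classes with benchmarks $V_k$. Run Algorithm 1 on their union. For $C\notin\{\emptyset,\mathcal Y\}$, use
$$\mathrm{pen}(C)=\min_{k:\,C\in\mathcal C_k}\Big\{\Delta_m(\mathcal C_k)+\sqrt{(\log k)/m}\Big\}.$$

**Corollary 8.** *The resulting region is valid, and for every $P$,*
$$\mathbb E\mu(\hat C)\le\inf_k\Big\{V_k(P)+3\Delta_m(\mathcal C_k)+3\sqrt{\frac{\log k}m}\Big\}+\frac9{\sqrt m}.$$

*Proof.* Let $Z_k=\sup_{C\in\mathcal C_k}(\mu_m-\mu)(C)$. The bounded differences inequality gives $\mathbb P(Z_k-\mathbb EZ_k>t)\le e^{-2mt^2}$. Hence
$$\Delta\le\sum_k\mathbb E\Big\{Z_k-\mathbb EZ_k-\sqrt{(\log k)/m}\Big\}_+\le\sum_kk^{-2}\int_0^\infty e^{-2mu^2}du\le\frac2{\sqrt m}.$$
Now apply (2.2) to mixtures from $\mathcal C_k$. ∎

A single region therefore attains the rate $\Delta_n(\mathcal C_k)+n^{-1/2}$ for every fixed $k$. If some $\mathcal C_k$ contains the optimal density level set, the bound controls the excess loss of Lei, Robins and Wasserman (2011), with no condition on the smoothness or slope of the density.

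## 5. Examples

We use a standard entropy bound. Suppose that for each $\epsilon\in(0,1]$ there is a family of at most $\exp(A\epsilon^{-\rho})$ sets such that every $C\in\mathcal C$ lies in a member $C'$ with $\mu(C'\setminus C)\le\epsilon$. Replacing $C$ by its cover at scale $\epsilon_0=m^{-1/(1+\rho)}$ costs at most $\epsilon_0$. Chaining the covers over dyadic $\epsilon\ge\epsilon_0$ with Bernstein's inequality gives
$$\Delta_m\lesssim\epsilon_0+\sum_\epsilon\Big\{\sqrt{\frac{\epsilon^{1-\rho}}m}+\frac{\epsilon^{-\rho}}m\Big\}\lesssim
\begin{cases}m^{-1/2},&\rho<1,\\ m^{-1/2}\log(em),&\rho=1,\\ m^{-1/(1+\rho)},&\rho>1.\end{cases} \tag{5.1}$$

### 5.1 Convex sets

**Corollary 9.** *Let $\mu$ be Lebesgue measure on $[0,1]^d$ and let $\mathcal C$ be the closed convex sets. With constants depending on $\alpha$ and $d$:*

- *$R_n\asymp n^{-1/2}$ for $d=2$;*
- *$n^{-1/2}\lesssim R_n\lesssim n^{-1/2}\log n$ for $d=3$;*
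- *$R_n\asymp n^{-2/(d+1)}$ for $d\ge4$.*

*Proof.* The convex subsets of the cube have Hausdorff $\epsilon$-entropy $O(\epsilon^{-(d-1)/2})$ (Bronshtein, 1976). The $\epsilon$-neighborhood of such a set exceeds it in volume by $O(\epsilon)$. So (5.1) applies with $\rho=(d-1)/2$, and Theorem 1 gives the upper bounds. It also follows from Lemma 7 with $k=1$ that $R_n\gtrsim n^{-1/2}$.

For large $n$, the inscribed ball has $k\asymp n^{(d-1)/(d+1)}$ disjoint caps $A_j$ of volume $1/n$. Removing any of them leaves a convex set. Form $B_j$ by adding to $A_j$ a set of volume $1/n$ outside the ball, with these sets disjoint. Lemma 7 gives $R_n\gtrsim k/n$. ∎

For comparison, applying a finite-class bound to a cover of the convex sets gives only $n^{-2/(d+3)}$.

### 5.2 Prediction bands

Now let $(X_i,Y_i)$ be independent draws from an arbitrary $P$ on $\mathcal X\times\mathcal Y$. Let $\mathcal C$ be a class of subsets of $\mathcal X\times\mathcal Y$. Write $Q$ for the unknown law of $X$, and $Q_N$ for the empirical law of $X_1,\dots,X_{n+1}$.

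Run Algorithm 1 on the $n$ observed pairs, with zero penalty and with $\nu=Q_N\otimes\mu$ as the volume measure. Let $\hat C(X_{n+1})$ be the section of the output at $X_{n+1}$. Write $\Delta_m(\nu)$ for $\Delta_m$ computed under $\nu$.

**Theorem 10.** *For every $P$, we have $\mathbb P\{Y_{n+1}\in\hat C(X_{n+1})\}\ge1-\alpha$. For every mixture $g$ with $P(g)\ge1-\alpha$,*
$$\mathbb E\mu(\hat C(X_{n+1}))\le(Q\otimes\mu)(g)+4\,\mathbb E\Delta_m(\nu)+\frac5{\sqrt{\alpha n}}.$$

So only the ability of the class to fit uniformly random responses matters.

For example, take $\mathcal X=[0,1]^p$ and $\mathcal Y=[0,1]$, and consider bands whose upper and lower edges lie in a Hölder ball of smoothness $\beta$. That ball has supremum-norm entropy $O(\epsilon^{-p/\beta})$ (Kolmogorov and Tikhomirov, 1959). Hence (5.1) holds with $\rho=p/\beta$, uniformly in $\nu$. The excess width is $O(n^{-1/2})$ for $\beta>p$ and $O(n^{-\beta/(\beta+p)})$ for $\beta<p$, whatever the joint distribution.

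## 6. Conclusion

Both validity and efficiency can be guaranteed without assumptions on the distribution, relative to any class that obeys a one-sided law of large numbers under the volume measure. This is possible for no other class, and the rate in that law is essentially the minimax excess volume.

Several questions remain. We do not know whether the logarithmic gap for $R_n$ can be removed for every class. The results do not cover infinite volume measures. Testing whether a point lies in our region takes two optimizations over the class, which may be expensive. Finally, regular densities permit faster rates than the worst case, and we have not shown that Algorithm 1 attains them.

## 7. Proofs

### 7.1 Proof of Lemma 3

(a) Integrating over $y\sim\mu$ adds one synthetic point. Since $G$ is uniform,
$$\mu(f_v(\cdot\mid S))=\frac1m\sum_{j=0}^{m-1}\mathbb E\{F_v(S+U_{1:j+1})-F_v(S+U_{1:j})\}=\frac1m\,\mathbb E\{F_v(S+U_{1:m})-F_v(S)\}.$$
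The right side is at most $\mathbb E\sup_{g\in\mathcal G_v}\mu_m(g)$. On $\mathcal G_v$ we have $\mu_m(g)=v+\mu_m(g)-\mu(g)-\mathrm{pen}(g)$, so this is at most $v+\Delta$.

(b) The left side telescopes to $\mathbb EF_v(y_{1:h}+U_{1:G})-\mathbb EF_v(U_{1:G})$. Using $g$ in the first supremum, with $\mu(g)=v-\mathrm{pen}(g)$ and $G\le m$, gives
$$\mathbb EF_v(y_{1:h}+U_{1:G})\ge\sum_tg(y_t)+v\,\mathbb EG-2m\,\mathrm{pen}(g).$$
Every member of $\mathcal G_v$ has volume at most $v$. So for $j\le m$,
$$\mathbb EF_v(U_{1:j})\le jv+\mathbb E\sup_{C\in\mathcal C}\Big[\sum_{i\le j}\{\mathbf 1_C(U_i)-\mu(C)\}-m\,\mathrm{pen}(C)\Big]\le jv+m\Delta.$$
The last step adds the centered terms with $j<i\le m$ and uses Jensen's inequality. Average over $j=G$ and subtract. ∎

### 7.2 Proof of Theorem 4

**The budget.** The feasibility constraint is affine in $g$, and $\mathcal Y$ satisfies it with slack at least $\alpha/2$. If $g$ violates it by at most $u$, then mixing in $\mathcal Y$ with weight $\min(1,2u/\alpha)$ restores it. This raises the cost by at most $2u/\alpha$. Consequently
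$$b(Q)\le\mu(g)+3\,\mathrm{pen}(g)+\Delta+\frac2\alpha\{1-\alpha-Q(g)\}_+, \tag{7.1}$$
$$|b(Q)-b(Q')|\le\frac2\alpha\sup_g|Q(g)-Q'(g)|. \tag{7.2}$$

**Efficiency.** By Lemma 3(a), $\mu(\hat f)\le\delta+\{b(P_n)+\delta+\Delta\}$. With (7.1), this gives (2.1).

If $P(g)\ge1-\alpha$, then $\operatorname{Var}g(Y)\le\mathbb E\{1-g(Y)\}^2\le\alpha$. Hence $\mathbb E\{1-\alpha-P_n(g)\}_+\le\frac12\sqrt{\alpha/n}$, which gives (2.2).

**Validity.** Fix $y_1,\dots,y_N$, with empirical distribution $P_N$, and let $b_*=b(P_N)$. Let $\hat f_{-i}$ be the inclusion function computed without $y_i$. Put $p_v(i,y)=\mathbb Ef_v(y\mid S)$, where $S$ is drawn as in step 2 from the points other than $y_i$. Put $p_v=1$ for $v\ge1$.

Deleting one point changes each $P_N(g)$ by at most $1/N$ in the sense that $|P_N(g)-P_{-i}(g)|\le1/N$, where $P_{-i}$ is the empirical distribution of the other points. By (7.2), $|b(P_{-i})-b_*|\le\delta^2/2$. So the interval $J_i$ used in step 1 is a subinterval of $[b_*,b_*+\delta]$, of length $\delta-\delta^2$. Since
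$$\hat f_{-i}(y)=\delta+\frac1\delta\int_{J_i}p_v(i,y)\,dv$$
and $0\le p_v\le1$, we obtain
$$\frac1\delta\int_{b_*}^{b_*+\delta}p_v(i,y)\,dv\le\hat f_{-i}(y)\le\delta+\frac1\delta\int_{b_*}^{b_*+\delta}p_v(i,y)\,dv. \tag{7.3}$$

Let $b_*<v<1$. Some mixture of cost less than $v$ is feasible for $P_N$. Mixing it with $\mathcal Y$ gives a feasible $g\in\mathcal G_v$. Apply Lemma 3(b) to the first $h$ terms of a random permutation of $y_1,\dots,y_N$, take expectations, and divide by $h$. Since $m/h\le\alpha/2$,
$$\frac1N\sum_{i=1}^Np_v(i,y_i)\ge P_N(g)-\alpha\{\mathrm{pen}(g)+\Delta/2\}\ge1-\alpha.$$
For $v\ge1$ the left side equals one. By (7.3), $N^{-1}\sum_i\hat f_{-i}(y_i)\ge1-\alpha$ for every $y_1,\dots,y_N$. Exchangeability now gives (1.1). ∎

### 7.3 Proof of Theorem 6

**Preliminaries.** Replace $r$ by $\max(r,n^{-1/2})$, so that $nr^2\ge1$. Put $L=\log(en)$. In this proof, $\lesssim$ hides constants that depend only on $\alpha$.

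By monotone convergence, it suffices to bound $\Delta_n$ uniformly over finite subclasses. Such a subclass generates a finite partition. Discard its null cells, and use (3.1) only for distributions whose density is constant on cells. Average $\hat f$ over each cell, and over the positions of the observations within their cells. We may thus assume that $\mathcal Y$ is finite, that $\mu$ is positive, and that (3.1) holds for every $P$ on $\mathcal Y$.

Let $U=(U_1,\dots,U_n)\sim\mu^n$, with empirical distribution $\mu_n$. Let $C^*$ maximize $(\mu_n-\mu)(C)$, and put $g=\mathbf 1_{C^*}$. We must bound $\mathbb E(\mu_n-\mu)(g)$.

Let $W$ be a random element, and let $U'$ be a copy of $U$ independent of $W$. The Donsker–Varadhan inequality states that
$$\mathbb E\,\chi(U,W)\le I(U;W)+\log\mathbb E\,e^{\chi(U',W)}, \tag{7.4}$$
where $I$ is mutual information. Suppose that $\phi:\mathcal Y\to[-1,1]$ is determined by $W$, and $0<t\le1$. Take $\chi=nt(\mu_n-\mu)(\phi)-nt^2\mu(\phi^2)$ and use $e^x\le1+x+x^2$ for $x\le1$. This gives
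$$\mathbb E(\mu_n-\mu)(\phi)\le\frac{I(U;W)}{nt}+t\,\mathbb E\mu(\phi^2). \tag{7.5}$$

**Step 1: locating $C^*$ up to small volume.** We construct a filtration, starting from $\mathcal F_0=\sigma(\lfloor\sqrt n\,\mu(g)\rfloor)$. Write
$$f_k(y)=\mathbb P(y\in C^*\mid\mathcal F_k),\qquad M_k=\mathbb E\mu(f_k(1-f_k))=\mathbb E\mu((g-f_k)^2).$$
The numbers $M_k$ are nonincreasing. We stop at the first index $K$ with $M_K\le8Lr/a$.

For $k<K$, put $\eta_k=4r/(aM_k)\le1/2$. Let $P^{(k)}$ have $\mu$-density
$$1+\eta_k\{g-f_k-\mu(g-f_k)\}.$$
Given $U$ and $\mathcal F_k$, draw $n$ independent points from $P^{(k)}$. Adjoin them to $\mathcal F_k$ to obtain $\mathcal F_{k+1}$, and let $\hat f$ be the inclusion function computed from them.

The conditional variance of $\mu(g)$ given $\mathcal F_k$ is at most $1/(4n)\le M_k/4$. Therefore
$$\mathbb E(P^{(k)}-\mu)(C^*)=\eta_k\{M_k-\mathbb E\operatorname{Var}(\mu(g)\mid\mathcal F_k)\}\ge\tfrac34\eta_kM_k.$$
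Since $\hat f$ is $\mathcal F_{k+1}$-measurable,
$$\mathbb E(P^{(k)}-\mu)(\hat f)=\eta_k\,\mathbb E\mu\big((f_{k+1}-f_k)\{\hat f-\mu(\hat f)\}\big)\le\eta_k\,\mathbb E\mu(|f_{k+1}-f_k|).$$
Apply (3.1) conditionally on $(U,\mathcal F_k)$ and average. As $r/\eta_k=aM_k/4$, we get
$$\mathbb E\mu(|f_{k+1}-f_k|)\ge aM_k/2. \tag{7.6}$$

We use this to bound $K$. Let $H$ be the binary entropy, let $\mathrm{kl}$ be the binary relative entropy, and put $\Phi_k=\mathbb E\mu(H(f_k))$. If $p'\in[0,1]$ is random with mean $p$, then
$$(\mathbb E|p'-p|)^2\le4p\,\mathbb E(\sqrt{p'}-\sqrt p)^2\le4p\,\mathbb E\,\mathrm{kl}(p',p).$$
The same holds with $1-p$ in place of the factor $p$. So the left side is at most $8p(1-p)\,\mathbb E\,\mathrm{kl}(p',p)$.

By the martingale property, $\Phi_k-\Phi_{k+1}=\mathbb E\mu(\mathrm{kl}(f_{k+1},f_k))$. Cauchy–Schwarz and (7.6) then give
$$(aM_k/2)^2\le8M_k(\Phi_k-\Phi_{k+1}).$$
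For $k<K$ we have $M_k\ge n^{-1/2}$. Concavity of $H$ and $\min(p,1-p)\le2p(1-p)$ give
$$M_k\le\Phi_k\le H(2M_k)\le2LM_k.$$
Thus $\Phi_{k+1}\le\{1-a^2/(64L)\}\Phi_k$. Since $\Phi_0\le1$ and $\Phi_k\ge n^{-1/2}$ for $k<K$, it follows that $K\lesssim L^2$.

**Step 2: chaining.** Let $I_k=I(U;\mathcal F_k)$. Then $I_0\le\log(1+\sqrt n)\le L$. Bounding relative entropy by chi-squared divergence gives
$$I_{k+1}-I_k\le n\,\mathbb E\,\mathrm{KL}(P^{(k)},\mu)\le n\eta_k^2M_k\lesssim nr^2/M_k.$$
Since $M_k$ is nonincreasing and $K\lesssim L^2$, we obtain
$$I_{k+1}\lesssim L^2nr^2/M_k\quad(k<K),\qquad I_K\lesssim Lnr. \tag{7.7}$$

Let $A=\{f_K>1/2\}$, and decompose
$$g=f_0+\sum_{k<K}(f_{k+1}-f_k)+(\mathbf 1_A-f_K)+(g-\mathbf 1_A).$$
We bound the contribution of each term to $\mathbb E(\mu_n-\mu)(g)$.

- For $f_0$, inequality (7.5) with $t=n^{-1/2}$ gives $O(Lr)$.
- For $f_{k+1}-f_k$, the mean square is at most $M_k$. Take $t=Lr/M_k\le1$ in (7.5). By (7.7), each such term contributes $O(Lr)$.
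- For $\mathbf 1_A-f_K$, the mean square is at most $M_K$. Taking $t=1$ gives $O(Lr)$.
- For the last term, $\mathbb E\mu(A\triangle C^*)=\mathbb E\mu(\min(f_K,1-f_K))\le2M_K$. So it contributes at most $s+2M_K$, where $s=\mathbb E\mu_n(C^*\setminus A)$.

Altogether,
$$\mathbb E(\mu_n-\mu)(g)\lesssim L^3r+s. \tag{7.8}$$
It remains to prove that $s\lesssim L^2r$. We may assume $s\ge16r/a$.

**Step 3: locating the remaining sample points.** Let $\sigma$ be the restriction of $\mu_n$ to $C^*\setminus A$, and let $s_0$ be its total mass. Put $\eta=8r/(as)\le1/2$. We construct a second filtration, starting from the $\sigma$-field $\mathcal H_0$ generated by $\mathcal F_K$ and $s_0$.

Let $q_k$ be the $\mu$-density of $\mathbb E(\sigma\mid\mathcal H_k)$, so that $\mu(q_k)=s_0$. Define
$$B_k=\{q_k\le2\},\qquad e_k=\mathbb E\mu(q_k\mathbf 1_{B_k^c}),\qquad\beta_k=\mu(q_k\mathbf 1_{B_k})/s_0\in[0,1],$$
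with $0/0=0$. Then
$$\tilde P^{(k)}=(1-\eta q_k\mathbf 1_{B_k})\,\mu+\eta\beta_k\,\sigma$$
is a probability measure. Draw $n$ points from it, adjoin them to $\mathcal H_k$ to obtain $\mathcal H_{k+1}$, and compute $\hat f$ from them.

The measure $\sigma$ is carried by $C^*$. The function $q_k\mathbf 1_{B_k}$ vanishes on $A$ and is at most 2. Hence
$$\mathbb E(\tilde P^{(k)}-\mu)(C^*)\ge\eta\{s-e_k-2\,\mathbb E\mu(C^*\setminus A)\}\ge\eta(s-e_k-4M_K).$$
Put $d_k=\mathbb E\mu((q_k-q_{k+1})_+\mathbf 1_{B_k})$. Conditioning on $\mathcal H_{k+1}$ and using the martingale property of $q_k$ gives
$$\mathbb E(\tilde P^{(k)}-\mu)(\hat f)\le\eta\,\mathbb E\mu\big((q_{k+1}-q_k\mathbf 1_{B_k})_+\big)=\eta(d_k+e_k).$$
Since $r/\eta=as/8$, inequality (3.1) implies
$$\tfrac78as\le d_k+2e_k+4aM_K. \tag{7.9}$$

Next we find a round in which $d_k$ is small. Let $\psi(t)=t\log\{t/(2e)\}$ on $[0,2]$, and $\psi(t)=-2$ for $t\ge2$. This function is convex and nonpositive. For $0\le t'\le t\le2$ with $t>0$,
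$$\psi(t')-\psi(t)-\psi'(t)(t'-t)\ge\frac{(t-t')^2}{2t}.$$
Put $\Psi_k=\mathbb E\mu(\psi(q_k))$. The martingale property and Cauchy–Schwarz give $\Psi_{k+1}-\Psi_k\ge d_k^2/(2s)$. Also $\Psi_k\le0$, and Jensen's inequality gives $\Psi_0\ge\psi(s)\ge-sL$.

So with $K'=\lceil128L/a^2\rceil$, some $k<K'$ has $d_k\le as/8$. For this $k$, (7.9) yields
$$s\lesssim e_k+M_K. \tag{7.10}$$

**Step 4: compression.** Each draw in Step 3 can be generated as follows. With probability $\eta\beta_js_0$ in round $j$, copy $U_i$, where $i$ is uniform among the indices with $U_i\in C^*\setminus A$. Otherwise draw from a distribution determined by $\mathcal H_j$.

Let $\omega$ be a collection of auxiliary uniform variables, independent of $(U,\mathcal H_0)$, that decide between these two options and generate the draws of the second kind. Let $\Lambda$ be the list of indices copied in the first $K'$ rounds, and let $\ell$ be its length. Then
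$$\mathbb E\ell\le K'n\eta s\lesssim Lnr.$$
Encoding $\Lambda$ with $n$ symbols and a stop symbol shows that its entropy is at most $(\mathbb E\ell+1)\log(n+1)$.

Let $W$ consist of the variables generating $\mathcal H_0$, together with $\omega$ and $\Lambda$. As $s_0$ takes at most $n+1$ values, (7.7) gives
$$I(U;W)\le I_K+\log(n+1)+(\mathbb E\ell+1)\log(n+1)\lesssim L^2nr.$$

The set $B_k$ is a function of $W$ and $(U_i)_{i\in\Lambda}$. Extend this function arbitrarily to inputs of probability zero, and take
$$\chi(U,W)=\sum_{i\notin\Lambda}\mathbf 1(U_i\notin B_k)-(e-1)\,n\,\mu(B_k^c).$$
Given $W$ and $(U_i')_{i\in\Lambda}$, the remaining $U'_i$ are independent draws from $\mu$. Hence $\mathbb Ee^{\chi(U',W)}\le1$, and (7.4) gives
$$e_k=\mathbb E\sigma(B_k^c)\le\mathbb E\mu_n(B_k^c)\le(e-1)\,\mathbb E\mu(B_k^c)+\frac{\mathbb E\ell+I(U;W)}n.$$
Since $q_k>2$ on $B_k^c$, we have $\mathbb E\mu(B_k^c)\le e_k/2$. As $(e-1)/2<1$, it follows that $e_k\lesssim L^2r$. Now (7.10) gives $s\lesssim L^2r$, and (7.8) completes the proof. ∎

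### 7.4 Proof of Lemma 7

Let $p_j=\mu(A_j)/w$, $\ \phi_j=\mathbf 1_{A_j}-p_j\mathbf 1_{B_j}$, and $\kappa_j=wp_j(1-p_j)\in[3w/16,w/4]$. Put $\eta=a/(4\sqrt{nw})$. Let $P_\tau$ have density $1+\eta\sum_j\tau_j\phi_j$, with $\tau$ uniformly distributed. Then
$$\mathbb E(P_\tau-\mu)(C_\tau)=\frac\eta2\sum_j\kappa_j.$$

Compare each value of $\tau_j$ with the distribution obtained by setting $\tau_j=0$. Pinsker's inequality shows that flipping $\tau_j$ changes the law of the sample by at most $2\sqrt{n\eta^2\kappa_j/2}\le a/4$ in total variation. Since $|\mu(\phi_j\hat f)|\le\kappa_j$,
$$\mathbb E(P_\tau-\mu)(\hat f)=\eta\sum_j\mathbb E\{\tau_j\,\mu(\phi_j\hat f)\}\le\frac{a\eta}4\sum_j\kappa_j.$$
By (3.1), $r\ge(a\eta/4)\sum_j\kappa_j\ge3a^2k\sqrt{w/n}/256$. ∎

### 7.5 Proof of Corollary 2

Theorem 1 shows that 1 implies 3. Clearly 3 implies both 2 and 4.

For the converses, fix $n$ and a valid region, and draw $U_1,\dots,U_J$ from $\mu$. Suppose that $\hat f$ is either zero or is computed from some list of $n$ of these points. There are $J^n+1$ possibilities, and each is independent of the points outside its list. Hoeffding's inequality and a union bound give
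$$\mathbb E(\mu_J-\mu)(\hat f)\le\frac nJ+\sqrt{\frac{\log(J^n+1)}{2J}},$$
which tends to zero as $J\to\infty$.

Applying (3.1) with $P=\mu_J$ now gives $a\lim_J\Delta_J\le R_n$. So 2 implies 1.

Assume 4, and choose $C^*$ to maximize $(\mu_J-\mu)(C)$ to within $1/J$. Compute $\hat f$ from $n$ draws from $\mu_J(\cdot\mid C^*)$, taking $\hat f=0$ if $\mu_J(C^*)=0$. Validity gives $\mathbb E\mu_J(\hat f)\ge\mathbb E\mu_J(C^*)-\alpha$. By assumption, $\mathbb E\mu(\hat f)\le\mathbb E\mu(C^*)+\epsilon$. Hence $\lim_J\Delta_J\le\alpha+\epsilon$. Since $\alpha$ and $\epsilon$ are arbitrary, 1 follows. ∎

### 7.6 Proof of Theorem 10

Condition on the multiset of all $N$ pairs. Then $\nu$ is fixed and the test index is uniform, so Section 7.2 proves validity.

For the size, fix $v<1$. Given $S$, the test index is uniform among the $N-T\ge N/2$ indices outside $S$. Let $\nu'$ be the product of their empirical covariate distribution with $\mu$, so that $\nu'\le2\nu$. Put $u(z)=F_v(D+z)-F_v(D)$.

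If $g'\in\mathcal G_v$ attains $F_v(D)$ to within $\epsilon$, then $u-g'+\epsilon\ge0$. Apply $\nu'\le2\nu$ to this function, use $\nu(g')=v$, and let $\epsilon\to0$. This gives
$$\nu'(u)\le2\{\nu(u)-v\}+v+\sup_{C\in\mathcal C}(\nu'-\nu)(C).$$
By Lemma 3(a), the first term has mean at most $2\Delta_m(\nu)$.

Given $T$, the covariates outside $S$ form a sample without replacement. Sampling with replacement can only increase the mean of a convex function of the sum (Hoeffding, 1963, Theorem 4, whose proof applies to vector summands). By Jensen's inequality, the mean increases again if each covariate is paired with an independent response from $\mu$. So the last term has mean at most $\Delta_{N-T}(\nu)\le\Delta_m(\nu)$.

The expected size at budget $v$ is therefore at most $v+3\Delta_m(\nu)$. This is also true for $v\ge1$. By the upper bound in (7.3), the conditional expected size of the band is at most $b(P_N)+2\delta+3\Delta_m(\nu)$. Apply (7.1) with $\nu$ in place of $\mu$ and take expectations. Using $\mathbb E\nu(g)=(Q\otimes\mu)(g)$ and $\mathbb E\{1-\alpha-P_N(g)\}_+\le\frac12\sqrt{\alpha/N}$ gives the stated bound. ∎
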